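# Metastable limits exist for generic fully nonlinear parabolic equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $\partial_tu=G(x,u,Du,\varepsilon^2D^2u)$ on the torus at times $\exp(\lambda/\varepsilon^2)$, where $G$ is uniformly elliptic and positively homogeneous in the derivatives. We prove that the solutions converge as $\varepsilon\to0$ for generic $G$, and for all but countably many members of any strictly increasing family of operators. We assume neither convexity nor anything about attractors, and the drift may depend on $u$. The main tool is a comparison principle between solutions with unrelated viscosities, valid on exponential time scales.

## 1. Introduction

### The problem and earlier results

Freidlin and Koralov [FK1] asked how nonlinear perturbations of a dynamical system, such as
$$\partial_tu=\tfrac{\varepsilon^2}{2}\operatorname{tr}\big(a(x,u)D^2u\big)+b(x)\cdot Du,\tag{1}$$
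behave at times $\exp(\lambda/\varepsilon^2)$. The main known results are these.

* For linear equations with finitely many attractors in general position, the limit is given by Freidlin's hierarchy of cycles [F, FW]. Landim, Lee and Seo [LLS] obtained sharp results for linear equations whose Gibbs measure has a Morse potential.
* Equation (1) with one stable equilibrium in a bounded domain was solved in [FK1]. Ishii and Souganidis [IS] gave a PDE proof.
* Several equilibria were treated in [FK2], mainly when the hierarchy of cycles does not change. Koralov and Tcheuko [KT] described hierarchies that evolve with $\lambda$.

These works prove convergence by computing the limit. They use the facts that the equation becomes linear when the value of $u$ is frozen, and that there are finitely many attractors, independent of $u$. To my knowledge, no general convergence theorem was known without these properties. We prove one that needs neither.

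### Setting

Write $h=\varepsilon^2$ and $\mathbb T=\mathbb R^d/\mathbb Z^d$. Let $\mathbb S^d$ be the symmetric matrices with the operator norm. A continuous function $G(x,c,p,X)$ on $\mathbb T\times\mathbb R\times\mathbb R^d\times\mathbb S^d$ is **admissible** if, for some $L\ge\nu>0$:

1. $G$ is positively homogeneous of degree one in $(p,X)$;
2. $G$ is $L$-Lipschitz in $(p,X)$ for the norm $|p|+\|X\|$;
3. $G(x,c,p,X+Y)\ge G(x,c,p,X)+\nu\|Y\|$ for $Y\ge0$.

For $g\in C(\mathbb T)$ we consider
$$\partial_tu=G(x,u,Du,hD^2u),\qquad u(0,\cdot)=g.\tag{2}$$
This includes (1) with any bounded continuous drift $b(x,u)$, so the dynamics may be chaotic and shocks may form. It also includes the Bellman and Isaacs equations of controlled diffusions and stochastic games with a terminal payoff.

All differential inequalities are meant in the viscosity sense [CIL]. Continuous solutions of (2) exist by a standard argument: delay the argument $u$ slightly in time, mollify in $(t,x)$, apply Perron's method, and pass to the limit with the Krylov–Safonov estimate [K]. They lie between $\min g$ and $\max g$. We never use uniqueness.

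The **symbol** of $G$ is
$$S_G(x,c,n,k)=G(x,c,n,k\,n\otimes n),\qquad |n|=1,\ k\in\mathbb R.$$
Write $G\prec G'$ if $S_G<S_{G'}$ everywhere. For example, $G\prec G+s|p|$ for $s>0$.

A **subsolution sequence** for $(G,g)$ consists of positive numbers $h_j\to0$ and uniformly bounded functions $u_j\in C([0,\infty)\times\mathbb T)$ such that, for some $e_j\downarrow0$,
$$\partial_tu_j\le G(x,u_j,Du_j,h_jD^2u_j)+e_j\big(|Du_j|+\|h_jD^2u_j\|\big),\qquad u_j(0,\cdot)\le g+e_j.$$
Supersolution sequences are defined symmetrically. For $\lambda>0$ put
$$U^+[G,g](\lambda,x)=\sup\ \limsup_j u_j(t_j,x_j),$$
with the supremum over all subsolution sequences and all $x_j\to x$ and $t_j$ with $h_j\log t_j\to\lambda$. Define $U^-$ using supersolution sequences, $\inf$ and $\liminf$.

Every limit point of $u^h(e^{\lambda/h},x)$, for solutions $u^h$ of (2), lies between $U^-$ and $U^+$. Call $(G,g)$ **regular** if $U^-=U^+$ almost everywhere. For a regular pair,
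$$\lim_{h\to0}u^h(e^{\lambda/h},x)\quad\text{exists for almost every }(\lambda,x),$$
and the limit is unchanged by vanishing perturbations of the equation and the data.

### New results

**Theorem 1 (comparison between unrelated viscosities).** If $G\prec G'$, then $U^+[G,g]\le U^-[G',g]$ everywhere.

No relation is assumed between the two sequences of viscosities. This is why the theorem yields convergence.

**Theorem 2.** Let $G$ be admissible and $g\in C(\mathbb T)$.

**(a) Generic convergence.** Let $G_s$ be admissible operators with $G_s\prec G_{s'}$ for $s<s'$, for example $G_s=G+s|p|$. Then $(G_s,g)$ is regular for all but countably many $s$. Regular pairs form a dense $G_\delta$ among all admissible pairs, and also among those with $G=\operatorname{tr}(a(x,c)X)+H(x,c,p)$. Here operators are normed by their best Lipschitz constant in $(p,X)$, and data by the supremum norm.

**(b) Every equation converges under a vanishing bias.** There is a positive function $\omega(h)\to0$ with the following property. If $\omega(h)\le s(h)\to0$ and $u^h_\pm$ solves (2) with $G\pm s(h)|p|$ in place of $G$, then
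$$u^h_\pm(e^{\lambda/h},x)\to U^\pm[G,g](\lambda,x)\qquad\text{for every }\lambda>0,\ x\in\mathbb T.$$

**(c) Universality.** The functions $U^\pm[G,g]$ depend on $G$ only through its symbol.

**(d) Final state.** If $(G,g)$ is regular, there are constants $\lambda_*$ and $c_\infty$ such that, for each $\lambda>\lambda_*$, solutions of (2) converge to $c_\infty$ uniformly on $\{t\ge e^{\lambda/h}\}$.

The next result is a nonlinear counterpart of Freidlin's theorem that the limit is the value of $g$ at a metastable state.

**Theorem 3.** Suppose $G$ does not depend on $c$. For all but countably many $s$ and almost every $(\lambda,x)$, there is a family $\mathcal K_s(\lambda,x)$ of nonempty compact sets such that, for every $g$, the solutions for $G+s|p|$ satisfy
$$\lim_{h\to0}u^h(e^{\lambda/h},x)=\max_{E\in\mathcal K_s(\lambda,x)}\ \min_E g.$$

**Scope.** Exceptional values of $s$ occur even for smooth linear equations (Section 9). Part (a) does not decide whether a prescribed equation, such as (1) without a bias, is regular. We give no closed formula for the limit and do not treat boundaries. So the explicit formulas of [FK1, FK2, KT] are not consequences of our results.

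### Method

A long time window of a subsolution yields an almost stationary subsolution. We record its maxima over finitely many balls. We then transplant these numbers to the other viscosity, preserving their order and the exponential size of every difference. The transplanted numbers form a barrier for the supersolution, and the barrier lasts exponentially longer than the original window. Alternating the roles of the two functions reaches any time scale in finitely many steps.

We use the logarithmic transformation of Fleming and Evans–Ishii, the half-relaxed limits of Barles–Perthame, and doubling of variables; see [CIL] for background. Lemma 3.1 is a form of Oleinik's entropy condition. Suprema over balls of varying radius go back to Caffarelli's work on free boundaries. The countability argument is familiar from non-fattening in level set flow.

## 2. Conventions

In Sections 2–7, fix $G\prec G'$ with common constants $L,\nu$. Fix a subsolution sequence $(u_j,h_j)$ for $(G,g)$ and a supersolution sequence $(v_j,h_j')$ for $(G',g)$, with $|u_j|,|v_j|\le R$. Write $z=(t,x)$.

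**Slack.** Put $K=8L/\nu$. For $0<\zeta<\min(1/10,\nu/2)$ define
$$A(x,c,p,X)=\max_{|y-x|,\,|c'-c|\le\zeta}G(y,c',p,X)+\zeta(|p|+\|X\|),$$
$$A'(x,c,p,X)=\min_{|y-x|,\,|c'-c|\le\zeta}G'(y,c',p,X)-\zeta(|p|+\|X\|).$$
These operators are admissible with constants $2L$ and $\nu/2$. By compactness, we can fix $\zeta$ so that $S_A(x,c,n,k)<S_{A'}(x',c,n,k)$ whenever $|x-x'|\le\zeta$, $|c|\le R+1$ and $|k|\le K$.

Let $k(x,c,n,\tau)$ be the unique root $k$ of $S_A(x,c,n,k)=\tau$, and define $k'$ likewise for $A'$. For $|\tau|\le2L$ both roots lie in $[-K,K]$. Therefore
$$k'(x',c,n,\tau)<k(x,c,n,\tau)\qquad(|x-x'|\le\zeta,\ |c|\le R+1,\ |\tau|\le2L).\tag{3}$$

Put $\kappa=\zeta/(8L)$. For large $j$, replacing $G$ by $A$ absorbs all of the following:

* the error $e_j$, and an added term $\frac\zeta2|p|$;
* changes of $x$ and $c$ by at most $\zeta$;
* multiplication of $G$ or of $h_j$ by a factor within $\kappa$ of $1$.

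The corresponding statement holds for $G'$ and $A'$.

**Symmetry.** Let $\check G(x,c,p,X)=-G(x,-c,-p,-X)$. The substitution
$$(u,v,h,h',G,G',g)\mapsto(-v,-u,h',h,\check G',\check G,-g)$$
preserves our assumptions. Every statement below thus has a *mirror* statement.

**Relaxed limits.** We write $\limsup^*f_j(z)=\sup\{\limsup_jf_j(z_j):z_j\to z\}$, and similarly $\liminf_*$. Whenever we use such a limit, we first pass to a subsequence along which, at every $z$, it equals $\lim_jf_j(z_j)$ for some $z_j\to z$. This is possible by compactness of $\Gamma$-convergence [DM, Chapter 8]. Points outside the domain of $f_j$ are ignored.

We also use the standard fact that parabolic viscosity inequalities hold at extrema relative to $\{t\le T\}$.

**Lemma 2.1.** Let $0<h,\rho\le1$, $m>0$ and $z_1\in\{t\le T\}$. Suppose $v$ is continuous, $v\ge c$ on $\overline B(z_1,\rho)\cap\{t\le T\}$, and
$$\partial_tv\ge A'(x,v,Dv,hD^2v)+m$$
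where $v<c+m$. Then $v(z_1)\ge c+m\rho^2/(3+8L)$.

*Proof.* Let $\psi=c+m(\rho^2-|z-z_1|^2)/(3+8L)$. A negative minimum of $v-\psi$ would lie off the sphere, at a point where $v<c+m$. The inequality there gives $m\le m(2+8L)/(3+8L)$, which is false. ∎

## 3. Fronts

Let $\Omega$ be a neighbourhood of $z_0=(t_0,x_0)$. Let $w_j$ be uniformly bounded continuous functions on $\Omega\cap\{t\le T_j\}$ with
$$\partial_tw_j\le A(x,w_j,Dw_j,h_jD^2w_j)+f_j,$$
where the $f_j\ge0$ are constants. In this section $h_j$ may be any positive null sequence.

We say that $w_j$ has an **$A$-front from $a$ to $b$** at $z_0$, with normal $N=(\tau,n)\ne0$, if there are an open ball $\mathcal B$ with outer normal $N$ at $z_0\in\partial\mathcal B$, and numbers $a_j<b_j$ converging to $a$ and $b$, such that:

* **(F1)** $b=\limsup^*w_j(z_0)$, and $w_j(z_j)\ge b_j$ for some $z_j\to z_0$;
* **(F2)** on each compact subset of $\mathcal B\cap\Omega$, we have $w_j\le a_j$ for large $j$;
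* **(F3)** $h_j\log(b_j-a_j)\to0$ and $f_j/(b_j-a_j)\to0$.

The case $a=b$ is allowed. Supersolutions $v_j$ have an **$A'$-front from $a$ to $b$** with normal $N$ if $-v_j$ has an $\check A'$-front from $-b$ to $-a$ with normal $-N$. Functions of $x$ alone are included, with $\tau=0$.

**Lemma 3.1.** At an $A$-front from $a$ to $b$:

(i) $\tau\le\max_{a\le c\le b}A(x_0,c,n,0)$;

(ii) if $a<b$ and $|n|=1$, then $\int_a^bk(x_0,c,n,\tau)\,dc\le0$.

*Proof.* Put $\chi(z)=N\cdot(z-z_0)+C|z-z_0|^2$, with $C$ so large that $\{\chi\le0\}\subset\mathcal B\cup\{z_0\}$. Work in $\overline B(z_0,\rho)\cap\{t\le T_j\}$ with $\rho$ small. There is $\beta=\beta(\rho)>0$ such that the part of the sphere $|z-z_0|=\rho$ where $\chi\le2\beta$ is a compact subset of $\mathcal B$. On that part, $w_j\le a_j$ for large $j$.

If $\Psi(\chi)$ touches $w_j$ from above and $\Psi'>0$, homogeneity gives
$$\partial_t\chi\le A\Big(x,w_j,D\chi,\ h_jD^2\chi+\frac{h_j\Psi''}{\Psi'}D\chi\otimes D\chi\Big)+\frac{f_j}{\Psi'}.\tag{4}$$

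(i) For $\theta>0$ take
$$\Psi(\chi)=a_j+(b_j-a_j)\Big[\frac{1+\chi}4+e^{\theta(\chi-\beta)/h_j}\Big].$$
We have $\Psi\ge a_j$, and (F3) shows that $\Psi\to\infty$ uniformly where $\chi\ge2\beta$. So $w_j\le\Psi$ on the sphere, whereas $w_j>\Psi$ at $z_j$.

At a maximum of $w_j-\Psi$, inequality (4) holds with
$$0\le h_j\Psi''/\Psi'\le\theta,\qquad \Psi'\ge(b_j-a_j)/4,\qquad w_j\ge a_j.$$
Let $j\to\infty$, then $\rho\to0$, then $\theta\to0$. By (F1), the limiting value of $w_j$ lies in $[a,b]$. This proves (i).

(ii) Write $k(c)=k(x_0,c,n,\tau)$ and suppose $\int_a^bk>0$. Choose $a'\in(a,b)$ and a smooth function $q<k$ with $\int_{a'}^bq>0$. Let $c_0$ be the largest minimizer of $c\mapsto\int_{a'}^cq$ on $[a',b]$. Then $c_0<b$ and $q(c_0)\ge0$. Moreover, for some $b'>b$,
$$Q(c):=\int_{c_0}^cq>0\quad\text{on }(c_0,b'].$$
Define $\Gamma(c)=-\int_c^{b'}1/Q$ on $(c_0,b']$, and $\Gamma=-\infty$ for $c\le c_0$. Since $Q$ is Lipschitz and $Q(c_0)=0$, the function $\Gamma$ is continuous with values in $[-\infty,0]$.

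For small $\rho$ and large $j$, we have $w_j-\chi<b'$ throughout. We also have $w_j-\chi<c_0$ on the part of the sphere where $\chi\le2\beta$. Hence $h_j\Gamma(w_j-\chi)-\chi$ is at most $-2\beta$ on the sphere. It tends to $0$ at $z_j$, so its maximum lies off the sphere.

Let $c_j\in(c_0,b')$ be the value of $w_j-\chi$ at a maximum point. There $w_j$ is touched from above by $\Psi(\chi)=\chi+\Gamma^{-1}((\chi+\mathrm{const})/h_j)$, and
$$\Psi'\ge1,\qquad \frac{h_j\Psi''}{\Psi'}=q(c_j)\frac{Q(c_j)}{Q(c_j)+h_j}.$$
Pass to a subsequence with $c_j\to c_*$. The upper limit of the last expression is at most $q(c_*)$; when $c_*=c_0$ this uses $q(c_0)\ge0$.

Let $j\to\infty$ and $\rho\to0$ in (4). We get $\tau\le S_A(x_0,c,n,q(c))$ for some $c\in[c_0,b']$. This contradicts $q<k$. ∎

**Corollary 3.2.** Suppose $[a,b]\subset[-R-1,R+1]$ and $|x_0-x_0'|\le\zeta$. There cannot be both an $A$-front at $z_0$ and an $A'$-front at $z_0'$, from $a$ to $b$, with the same normal.

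*Proof.* Lemma 3.1(i) and its mirror give $|\tau|\le2L|n|$. So $n\ne0$, and we may take $|n|=1$. If $a=b$, the same inequalities give $k\le0\le k'$ at $c=a$. If $a<b$, part (ii) and its mirror give $\int_a^bk\le0\le\int_a^bk'$. Both contradict (3). ∎

**Remark 3.3.** Suppose $f_j\to0$, $|z_0-z_0'|=r$, and $w_j(z)\le v_j(z')+o(1)$ uniformly for $|z-z'|\le r-o(1)$. Put $b=\limsup^*w_j(z_0)$ and $a=\liminf_*v_j(z_0')$. Comparing with sequences of points that attain these limits gives
$$w_j\le a+o(1)\ \text{ on }B(z_0',r-o(1)),\qquad v_j\ge b-o(1)\ \text{ on }B(z_0,r-o(1)).$$
So if $a<b$, both fronts exist, with normal $z_0-z_0'$.

## 4. Bounded times

For sequences $I=(I_j)$ and $J=(J_j)$ of compact time intervals, possibly single points, put
$$\Delta_r(I,J)=\limsup_j\ \max\{u_j(t,x)-v_j(t',x'):t\in I_j,\ t'\in J_j,\ |x-x'|\le r\}.$$

**Proposition 4.1.** For each $\eta\in(0,\zeta)$ there is $r\in(0,\zeta)$ such that $\Delta_r(I,I)\le\eta$ for every fixed interval $I=[T,(1+\kappa)T]$ with $T>0$.

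*Proof.* Put $T_*=(1+\kappa)T$. For numbers $\theta_j$ with $|\theta_j-1|\le\kappa$, define on $t\le T_*$
$$w_j=u_j(t,x)-\frac\eta4\Big(1+\frac t{T_*}\Big),\qquad \tilde v_j=v_j(\theta_jt,x)+\frac\eta4\Big(1+\frac t{T_*}\Big).$$
They satisfy $\partial_tw_j\le A-m$ and $\partial_t\tilde v_j\ge A'+m$, with $m=\eta/(4T_*)$.

Choose a smooth $\tilde g$ within $\eta/16$ of $g$. Direct testing gives $u_j\le\tilde g+\eta/8+Ct$ and $v_j\ge\tilde g-\eta/8-Ct$ for large $j$. We can therefore fix $r$, independently of $T$, so that $w_j(z)<\tilde v_j(z')$ whenever $|z-z'|\le r$ and $t,t'\le3r$.

Suppose the proposition fails for this $r$. Along a subsequence, and for suitable $\theta_j$, there is then a first time $T_j\le T_*$ at which
$$\max\{w_j(z)-\tilde v_j(z'):|z-z'|\le r,\ t,t'\le T_j\}=0.$$
Restrict both functions to $\{t\le T_j\}$. Let $(z_j,z_j')$ be a maximizing pair, with common value $c_j$. Both time coordinates exceed $2r$. We may assume $(z_j,z_j',c_j)\to(z_0,z_0',c)$.

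We have $\tilde v_j\ge c_j$ on $B(z_j,r)$. By Lemma 2.1, $\tilde v_j-c_j$ is eventually bounded below by a positive constant on each compact subset of $B(z_0,r)$. The same holds for $c_j-w_j$ on $B(z_0',r)$. In particular, $|z_0-z_0'|=r$.

Put $a=\liminf_*\tilde v_j(z_0')$ and $b=\limsup^*w_j(z_0)$, so that $a\le c\le b$. If $a<b$, Remark 3.3 gives two fronts with the same normal. If $a=b$, the preceding paragraph gives such fronts, using the levels $c_j-h_j<c_j$ for $w_j$ and $c_j<c_j+h_j'$ for $\tilde v_j$. Both cases contradict Corollary 3.2. ∎

## 5. Three tools

The first lemma turns a time window into a stationary subsolution. The factor $1+\kappa$ in it will produce the gain in time scale.

**Lemma 5.1.** For $\rho\in(0,\zeta)$ there is $C$ with the following property. For large $j$ and every compact interval $I\subset(0,\infty)$ with $|I|\ge C$, there is $w\in C(\mathbb T)$ such that
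$$u_j(\max I,x)\le w(x)\le\max\{u_j(t,y):t\in I,\ |y-x|\le\rho\},$$
$$A\big(x,w,Dw,(1+\kappa)h_jD^2w\big)\ge-C/|I|.$$

*Proof.* Cover $\mathbb T$ by $N$ closed sets $E_i$ of diameter at most $\rho$. Divide $I$ into $M>2RN/\rho$ equal parts by points $s_0<\dots<s_M$. The sum
$$\sum_i\max_{[s_m,s_M]\times E_i}u_j$$
has terms that are nonincreasing in $m$, and its total decrease is at most $2RN$. Choose $m$ such that it decreases by less than $\rho$ from $m$ to $m+1$. Then, for every $x$,
$$u_j(s_m,x)-\rho<\max\{u_j(t,y):t\in[s_{m+1},s_M],\ |y-x|\le\rho\}.\tag{5}$$

Choose a smooth $\sigma$ with $\sigma(s_m)=0$, $\sigma=\rho$ on $[s_{m+1},s_M]$, and $0\le\sigma'\le2M\rho/|I|$. Set
$$w(x)=\max\{u_j(t,x+\sigma(t)e)+\sigma(t)-\rho:\ t\in[s_m,s_M],\ |e|\le1\}.$$
The two bounds on $w$ are immediate. By (5), the maximum is never attained at $t=s_m$.

Let $\varphi$ touch $w$ from above at $x$, and let $(\bar t,e)$ be a maximizer. Then $\varphi(y-\sigma(t)e)-\sigma(t)+\rho$ touches $u_j$ from above at $(\bar t,x+\sigma(\bar t)e)$, relative to $\{t\le s_M\}$. Its time derivative there is at least $-\sigma'(1+|D\varphi|)$. If $C$ is large, then $\sigma'\le\min(\zeta/2,C/|I|)$, and the slack in $A$ gives the claim. ∎

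The second lemma transplants finitely many numbers from one viscosity to another.

**Lemma 5.2.** Let $N\ge2$, $h,h'>0$ and $y_1,\dots,y_N\in[-R,R]$. There are numbers $\tilde y_i$, with the same order and the same ties as the $y_i$, such that $|\tilde y_i-y_i|\le1/N$ and
$$\big|h'\log|\tilde y_i-\tilde y_l|-h\log|y_i-y_l|\big|\le C_R(h+h')\log N\qquad(y_i\ne y_l).$$

*Proof.* Put $\delta=N^{-2}$, sort the numbers, and keep the smallest fixed. Keep each consecutive gap $\xi\ge\delta$. Replace each gap $\xi<\delta$ by $\delta(\xi/\delta)^{h/h'}$. Each gap changes by at most $\delta$, and each nonzero gap satisfies the logarithmic estimate. A general difference lies between its largest gap and $N$ times that gap. ∎

The third lemma concerns exponential amplitudes. Let $\mu>0$ and $c_j,c_j'\to c$, and let $h_j,h_j'$ be any positive null sequences. Suppose that uniformly bounded continuous functions $W_j,V_j$ satisfy, in an open set,
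$$A(x,c_j+W_j,DW_j,h_jD^2W_j)\ge-e^{-\mu/h_j},\qquad A'(x,c_j'+V_j,DV_j,h_j'D^2V_j)\le e^{-\mu/h_j'}.$$
With $\log0=-\infty$, define the exponents of their positive and negative parts:
$$\begin{aligned}P&=\limsup{}^*\,h_j\log W_j^+,& M&=\liminf{}_*\,h_j\log W_j^-,\\ P'&=\liminf{}_*\,h_j'\log V_j^+,& M'&=\limsup{}^*\,h_j'\log V_j^-.\end{aligned}\tag{6}$$
These take values in $[-\infty,0]$. The mirror symmetry exchanges $P$ with $M'$, and $M$ with $P'$. For $\gamma\in(-\mu,0)$ put $P'_\gamma=\max(P',\gamma)$.

**Lemma 5.3.**

(i) If $\varphi$ touches $P$ from above at $x$ and $-\mu<P(x)<0$, then $A(x,c,D\varphi,D\varphi\otimes D\varphi)\ge0$.

(ii) Suppose $\varphi$ touches $P'_\gamma$ from below at a point $x$ of the open set $\{M'<\gamma\}$. Then $|D\varphi|\le K$. If also $P'_\gamma(x)<0$, then $A'(x,c,D\varphi,D\varphi\otimes D\varphi)\le0$. In particular, $P'_\gamma$ is locally $K$-Lipschitz on $\{M'<\gamma\}$.

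(iii) If $P'(x_1)=-\infty$, then $\limsup_{x\to x_1}P'(x)\le\max(M'(x_1),-\mu)$. If $M(x_1)=-\infty$, then $\limsup_{x\to x_1}M(x)\le\max(P(x_1),-\mu)$.

*Proof.* (i) Where $W_j>0$, the function $Z_j=h_j\log W_j$ satisfies
$$A(x,c_j+W_j,DZ_j,h_jD^2Z_j+DZ_j\otimes DZ_j)\ge-h_je^{-(\mu+Z_j)/h_j}.$$
Make the contact strict and take local maxima of $Z_j-\varphi$. At these points $Z_j\to P(x)$. Hence both $W_j$ and the right side tend to zero, which proves (i).

(ii) On compact subsets of $\{M'<\gamma\}$, the function $Z_j=h_j'\log(V_j+e^{\gamma/h_j'})$ is defined for large $j$, and $\liminf_*Z_j=P'_\gamma$. The same computation gives $A'(x,c_*,p,p\otimes p)\le0$ for $p=D\varphi(x)$ and some $c_*$. Here $c_*=c$ if $P'_\gamma(x)<0$.

Ellipticity gives $\frac\nu2|p|^2\le2L|p|$, so $|p|\le K$. A bounded lower semicontinuous function whose subgradients are bounded by $K$ is locally $K$-Lipschitz.

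(iii) There is nothing to prove if $M'(x_1)=0$. Otherwise take any $\gamma$ with $\max(M'(x_1),-\mu)<\gamma<0$. By (ii), $P'_\gamma$ is continuous at $x_1$, where it equals $\gamma$. This proves the first assertion. The second is its mirror. ∎

## 6. The barrier principle

**Proposition 6.1.** Let $0\le\eta\le\zeta/2$ and $0<r'<r\le\zeta$. Let $J_j=[s_j,s_j+\Lambda_j]$ with $\Lambda_j\ge1$. Assume either

* **(a)** $|I_j|\to\infty$ and $h_j'\log\Lambda_j\to0$; or
* **(b)** $\limsup h_j'\log\Lambda_j<(1+\kappa)\liminf h_j\log|I_j|$.

Then
$$\Delta_r(I,\min J)\le\eta\quad\Longrightarrow\quad\Delta_{r'}(\max I,J)\le\eta.$$

*Proof.* **Step 1: the transplanted barrier.** Fix $0<\rho<\min((r-r')/3,\zeta/6)$. Put $r_1=r-2\rho$ and $\hat h_j=(1+\kappa)h_j$. In both cases $|I_j|\to\infty$. Let $w_j$ be given by Lemma 5.1 for $I_j$, and put
$$\tilde v_j=v_j+\eta+2\rho+\rho(t-s_j)/\Lambda_j\qquad(t\in J_j).$$
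Then $\partial_t\tilde v_j\ge A'+\rho/\Lambda_j$. For large $j$ the hypothesis gives
$$\tilde v_j(s_j,x')\ge w_j(x)+\rho\qquad(|x-x'|\le r_1+\rho).\tag{7}$$

Choose $N_j\to\infty$ so slowly that $(h_j+h_j')\log N_j\to0$ and $N_j^2/|I_j|\to0$. Take $N_j$ closed balls $Q_i$ of radius $r_1/2$ whose centres become dense in $\mathbb T$. Any two points at distance at most $r_1-o(1)$ then lie in a common ball. Put $y_i=\max_{Q_i}w_j$.

In case (b), let $\tilde y_i$ be given by Lemma 5.2 for $(\hat h_j,h_j')$. In case (a), obtain $\tilde y_i$ from the sorted $y_i$ by keeping the smallest fixed and collapsing to zero each consecutive gap smaller than $N_j^{-2}$. In both cases $|\tilde y_i-y_i|\le1/N_j$, and $y_i\ge y_l$ implies $\tilde y_i\ge\tilde y_l$.

We claim that, for large $j$,
$$\tilde v_j>\tilde y_i\quad\text{on }J_j\times Q_i\text{ for every }i.\tag{8}$$
This gives $\Delta_{r'}(\max I,J)\le\eta+3\rho$. The proposition then follows by letting $\rho\to0$.

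**Step 2: first contact.** By (7), inequality (8) holds at $t=s_j$. Suppose it fails along a subsequence, first at time $t_j^*$ and in the ball $Q_l$, where $l=l(j)$. Choose $x_j,x_j'\in Q_l$ with $w_j(x_j)=y_l$ and $\tilde v_j(t_j^*,x_j')=\tilde y_l$. We may assume $(x_j,x_j',y_l)\to(x_0,x_0',c)$. Put
$$\hat v_j(x)=\min_{s_j\le t\le t_j^*}\tilde v_j(t,x),\qquad b=\limsup{}^*w_j(x_0),\qquad a=\liminf{}_*\hat v_j(x_0').$$
Thus $a\le c\le b$.

Wherever $\hat v_j<\tilde v_j(s_j,\cdot)$, the minimum is attained after time $s_j$. Hence at such points
$$A'(x,\hat v_j,D\hat v_j,h_j'D^2\hat v_j)\le-\rho/\Lambda_j.$$
By (7), $\tilde v_j(s_j,\cdot)\ge b+\rho/2$ on $O=B(x_0,r_1+\rho/2)$ for large $j$. Define
$$W_j=w_j-y_l,\qquad V_j=\min(\hat v_j,b+\rho/4)-\tilde y_l.$$
In $O$, the function $\tilde y_l+V_j$ satisfies $A'\le0$. Where $V_j<\rho/8$, it satisfies $A'\le-\rho/\Lambda_j$. Also $W_j(x_j)=V_j(x_j')=0$, and
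$$W_j\le y_i-y_l,\qquad V_j\ge\min(\tilde y_i-\tilde y_l,\rho/8)\qquad\text{on }Q_i.\tag{9}$$

Every ball $Q_i$ containing $x_j$ has $y_i\ge y_l$. So $V_j\ge0$ on $B(x_0,r_1-o(1))$. Lemma 2.1 gives, for each compact $E\subset B(x_0,r_1)$, a constant $c_E>0$ such that
$$V_j\ge c_E/\Lambda_j\quad\text{on }E\text{ for large }j.\tag{10}$$
In particular, $|x_0-x_0'|=r_1$. Put $n=(x_0-x_0')/r_1$.

By (9), $w_j(x)\le\hat v_j(x')+o(1)$ for the pairs used in Remark 3.3. The lower bound in that remark survives truncation at $b+\rho/4$. Thus $a<b$ would contradict Corollary 3.2, and we conclude that $a=b=c$.

Define $P,M,P',M'$ in $O$ by (6), using $\hat h_j$ for $W_j$. Note that $P'(x_0')=M(x_0)=-\infty$.

**Step 3: case (a).** By (10), $P'=0$ on $B(x_0,r_1)$. The first assertion of Lemma 5.3(iii), which involves only $V_j$, gives $M'(x_0')=0$. Thus $V_j(x_j'')<0$ for some $x_j''\to x_0'$.

By (9), every $Q_i$ containing $x_j''$ has $\tilde y_i<\tilde y_l$, and therefore $y_i\le y_l-N_j^{-2}$. Hence $W_j\le-N_j^{-2}$ on $B(x_0',r_1-o(1))$. The source in the inequality for $w_j$ is $C/|I_j|=o(N_j^{-2})$. So $w_j$ has an $A$-front from $c$ to $c$ at $x_0$, with normal $(0,n)$.

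By (10), $\tilde y_l+V_j$ has an $A'$-front from $c$ to $c$ at $x_0'$, with the same normal and with gap $h_j'/\Lambda_j$. This contradicts Corollary 3.2.

**Step 4: case (b), equality of amplitudes.** Choose $\mu',\mu$ with
$$\limsup h_j'\log\Lambda_j<\mu'<\mu<\liminf\hat h_j\log|I_j|.$$
Lemma 5.3 now applies to both $W_j$ and $V_j$. From (9) and Lemma 5.2,
$$P(x)\le P'(x'),\qquad M'(x')\le M(x)\qquad(|x-x'|<r_1).\tag{11}$$
Indeed, points converging to $x$ and $x'$ eventually lie in a common ball $Q_i$. A positive value of $W_j$ in that ball bounds $y_i-y_l$ from below. This bounds $\tilde y_i-\tilde y_l$, and hence $V_j$, from below with the same limiting exponent. Negative values of $V_j$ are treated in the same way.

By (10) and (11), $P'\ge\max(P(x_0),-\mu')$ on $B(x_0,r_1)$. Lemma 5.3(iii) at $x_0'$ gives
$$M'(x_0')\ge\max(P(x_0),-\mu').$$
By (11), $M\ge M'(x_0')>-\mu$ on $B(x_0',r_1)$. Lemma 5.3(iii) at $x_0$ gives $P(x_0)\ge M'(x_0')$. Therefore
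$$\alpha:=P(x_0)=M'(x_0')\in(-\mu,0].$$
We record the following consequences:
$$\begin{aligned}&M\ge\alpha\ \text{ and }\ P=-\infty\ \text{ on }B(x_0',r_1),&&\limsup_{x'\to x_0'}P'(x')\le\alpha,\\ &P'\ge\alpha\ \text{ and }\ M'=-\infty\ \text{ on }B(x_0,r_1),&&\limsup_{x\to x_0}M(x)\le\alpha.\end{aligned}\tag{12}$$

Suppose $\alpha=0$. By (12) and a diagonal argument, there are positive $d_j\to0$ with $\hat h_j\log d_j\to0$ such that $W_j\le-d_j$ eventually on each compact subset of $B(x_0',r_1)$. The source is exponentially small, so this is an $A$-front from $c$ to $c$. In the same way $V_j$ gives an $A'$-front, and Corollary 3.2 is contradicted. Hence $\alpha<0$.

**Step 5: case (b), the contradiction.** Write $k=k(x_0,c,n,0)$ and $k'=k'(x_0',c,n,0)$. By (3), $k'<k$. We first show that $k\le0$.

Fix $\gamma\in(-\mu,\alpha)$ and $\theta>0$. Put $\chi(x)=|x-x_0'|-r_1+|x-x_0|^2$. By (12), $\chi(x)\ge|x-x_0|^2$ wherever $P(x)>-\infty$. For $\iota>0$, maximize the upper semicontinuous function
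$$\Phi_\iota(x,x')=\big[P(x)-P'_\gamma(x')\big]-\theta\chi(x)-\theta|x'-x_0'|^2-\frac{\iota}{r_1-|x-x'|}$$
over $|x-x'|<r_1$, with $x$ and $x'$ in small closed balls about $x_0$ and $x_0'$.

By (11), each of the four terms is nonpositive where $P(x)>-\infty$. Taking $x=x_0$ and $x'\in B(x_0,r_1)$ close to $x_0'$, and using (12), shows that $\max\Phi_\iota\to0$ as $\iota\to0$. So all four terms tend to zero at the maximizers. Thus
$$(x,x')\to(x_0,x_0'),\qquad P(x)-P'_\gamma(x')\to0.$$
It follows that $\gamma-o(1)\le P(x)\le\alpha+o(1)$. For small $\iota$ we therefore have $-\mu<P(x)<0$ and $P'_\gamma(x')<0$. Also $P'(x')\ge P(x)>-\infty$, so $M'(x')=-\infty$.

Lemma 5.3(i) and (ii) apply at $x$ and $x'$, with gradients
$$p=\sigma e+\theta D\chi(x),\qquad p'=\sigma e-2\theta(x'-x_0'),$$
where $e=(x-x')/|x-x'|$ and $\sigma=\iota/(r_1-|x-x'|)^2$. Since $|p'|\le K$, we may assume $\sigma\to\sigma_0\in[0,\infty)$. Both $e$ and $D\chi(x)$ tend to $n$. By homogeneity, the limiting inequalities are
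$$S_A(x_0,c,n,\sigma_0+\theta)\ge0,\qquad \sigma_0\,S_{A'}(x_0',c,n,\sigma_0)\le0.$$
Hence $k\le\sigma_0+\theta\le\max(k',0)+\theta$. Letting $\theta\to0$ and using $k'<k$, we obtain $k\le0$.

This argument used only (3), (11), (12), the identity $P(x_0)=M'(x_0')=\alpha\in(-\mu,0)$, and Lemma 5.3. These are invariant under the mirror symmetry, which sends $(k,k')$ to $(-k',-k)$. So also $k'\ge0$. This contradicts $k'<k$ and proves (8). ∎

## 7. Proof of Theorem 1

Let $x_j,x_j'\to x$, and suppose that $h_j\log t_j$ and $h_j'\log t_j'$ both tend to $\lambda>0$. We may pass to subsequences separately for $u$ and $v$. It therefore suffices to prove
$$\limsup_j\,[u_j(t_j,x_j)-v_j(t_j',x_j')]\le0.\tag{13}$$

Fix $\eta\in(0,\zeta/4)$ and take $r$ from Proposition 4.1. A diagonal argument gives $T_j\to\infty$, with $T_j\le1/(h_j+h_j')$, such that $\Delta_r(I,I)\le\eta$ for $I_j=[T_j,(1+\kappa)T_j]$. Put $s_j=(1+\kappa)T_j$.

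There is $\mu_0\in(0,\lambda)$ such that
$$\Delta_{r/2}\big(s_j,[s_j,e^{\mu_0/h_j'}]\big)\le2\eta.\tag{14}$$
Otherwise, taking $\mu_0=1/m$ and a diagonal subsequence would give intervals $J_j$ starting at $s_j$, with $|J_j|\ge1$ and $h_j'\log|J_j|\to0$, for which $\Delta_{r/2}(s_j,J)\ge2\eta$. This contradicts Proposition 6.1(a).

Choose $\mu_0<\mu_1<\dots<\mu_{2m}<\lambda$ so that all consecutive ratios, including $\lambda/\mu_{2m}$, are less than $1+\kappa$.

* Split $[s_j,t_j]$ into consecutive intervals $I^1,I^3,\dots,I^{2m+1}$ at the points $e^{\mu_i/h_j}$ with $i$ odd.
* Split $[s_j,t_j']$ into consecutive intervals $J^0,J^2,\dots,J^{2m+2}$ at the points $e^{\mu_i/h_j'}$ with $i$ even.

The interval with index $i\le2m$ has length exponent $\mu_i$. The last two have length exponent $\lambda$.

The mirror of Proposition 6.1(b), followed by Proposition 6.1(b), gives for even $i$
$$\Delta(\min I^{i+1},J^i)\le2\eta\ \Longrightarrow\ \Delta(I^{i+1},\max J^i)\le2\eta\ \Longrightarrow\ \Delta(\max I^{i+1},J^{i+2})\le2\eta,$$
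where the radius is halved at each implication. Starting from (14), finitely many steps give $\Delta_{r''}(t_j,J^{2m+2})\le2\eta$ for some $r''>0$. Since $\eta$ is arbitrary, (13) follows. ∎

## 8. Proofs of Theorems 2 and 3

The function $U^+$ is jointly upper semicontinuous in $(G,g,\lambda,x)$. Indeed, given convergent parameters, take a sufficiently late term from a nearly optimal sequence for each. These terms form a subsolution sequence for the limiting pair. They are uniformly bounded above by the maximum principle, and may be truncated below at $-\|g\|_\infty-1$. Similarly, $U^-$ is lower semicontinuous.

**Proof of Theorem 2(a).** Put
$$m^\pm(G,g)=\iint U^\pm[G,g]\,e^{-\lambda}\,d\lambda\,dx.$$
Then $m^-\le m^+$, with equality exactly for regular pairs. By Theorem 1, the open intervals $(m^-(G_s,g),m^+(G_s,g))$ are pairwise disjoint. Only countably many are nonempty.

By Fatou's lemma, $m^+-m^-$ is upper semicontinuous, so its zero set is a $G_\delta$. This set is dense because $G+s|p|\to G$ as $s\to0$. Both classes of pairs in the statement are open subsets of Banach spaces and are preserved by adding $s|p|$.

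**Proof of Theorem 2(b).** For each $m$ there is $h_m>0$ with the following property. If $h<h_m$ and $v$ is a supersolution for $G+|p|/m$, with $v(0,\cdot)=g$ and $|v|\le\|g\|_\infty$, then
$$v(e^{\lambda/h},x)\ge U^+[G,g](\lambda,x)-1/m\qquad\text{on }[1/m,m]\times\mathbb T.$$
Otherwise, compactness and upper semicontinuity would give a point at which $U^-[G+|p|/m,g]<U^+[G,g]$, contradicting Theorem 1.

Take $h_m$ strictly decreasing to zero, and put $\omega=1/m$ on $[h_{m+1},h_m)$. This gives the lower bound for $u^h_+$. The upper bound follows from the definition of $U^+$, because $s(h)\to0$. The statement for $u^h_-$ is the mirror, and we take the larger of the two functions $\omega$.

**Proof of Theorem 2(c).** If $S_G=S_{\tilde G}$, then for $s>0$
$$U^+[G,g]\le U^-[\tilde G+s|p|,g]\le U^+[\tilde G+s|p|,g].$$
Let $s\downarrow0$ and use upper semicontinuity. Then exchange $G$ and $\tilde G$. The statement for $U^-$ is the mirror.

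**Proof of Theorem 2(d).** Use Section 2 with $G'=G+|p|$, and let $\lambda>K\sqrt d$. Take a subsolution sequence and times with $h_j\log t_j\to\lambda$. Apply Lemma 5.1 to $[t_j/2,t_j]$, and put $W_j=w_j-\max w_j$.

Then $P\equiv-\infty$, and $M=-\infty$ at some point. Apply the mirror of Lemma 5.3(ii), with viscosity $(1+\kappa)h_j$, with $\mu=\lambda$, and with $\gamma$ near $-\lambda$. It gives $M\le\gamma+K\sqrt d<0$ everywhere.

Thus every point of $\mathbb T$ is a limit of points where $w_j\ge\max u_j(t_j,\cdot)-o(1)$. The upper bound in Lemma 5.1, with $\rho\to0$, shows that $U^+(\lambda,\cdot)$ is constant. By symmetry, so is $U^-(\lambda,\cdot)$.

For a regular pair, these constants agree for almost every such $\lambda$. For those $\lambda$, the functions $u^h(e^{\lambda/h},\cdot)$ converge uniformly to a constant. The maximum principle extends this to all later times. ∎

**Proof of Theorem 3.** Fix an operator $G$ independent of $c$ and a point $(\lambda,x)$. Write $\mathcal U(g)=U^+[G,g](\lambda,x)$. This functional is monotone and commutes with adding constants, so it is $1$-Lipschitz. We claim that
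$$\mathcal U(\varphi\circ g)=\varphi(\mathcal U(g))\quad\text{for every continuous nondecreasing }\varphi.\tag{15}$$

First let $\varphi$ be a smooth increasing diffeomorphism of $\mathbb R$. For a subsolution sequence $u_j$, the function $w_j=\varphi(u_j)$ satisfies the same inequality with an extra term $Ch_j|Dw_j|^2$. Put
$$w_j^\sharp(t,x)=\max_y\{w_j(t,y)-h_j^{-1/2}|x-y|\}.$$
Maximizers satisfy $|x-y|\le Ch_j^{1/2}$. Test functions touching $w_j^\sharp$ from above have spatial gradient at most $h_j^{-1/2}$, and their translates touch $w_j$ from above.

The extra term is therefore at most $Ch_j^{1/2}|Dw_j^\sharp|$. Moving the argument of $G$ from $y$ to $x$ costs $o(1)(|p|+\|X\|)$. So $w_j^\sharp\ge w_j$ is a subsolution sequence for $(G,\varphi\circ g)$.

This proves "$\ge$" in (15). Applying it to $\varphi^{-1}$ gives equality, and approximation gives (15) in general.

We now use Matheron's representation argument [Ma]. Let $\mathcal K$ consist of the nonempty compact sets $E$ such that $\mathcal U(f)\ge\min_Ef$ for all $f$. Put $c=\mathcal U(g)$ and $E=\{g\ge c\}$. We show that $E\in\mathcal K$.

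Given $f$ and $\eta>0$, choose $\delta>0$ such that $f\ge\min_Ef-\eta$ on $\{g\ge c-\delta\}$. Choose a continuous nondecreasing $\varphi$ equal to $\min f-\eta$ on $(-\infty,c-\delta]$ and to $\min_Ef-\eta$ on $[c,\infty)$. Then $f\ge\varphi\circ g$, so (15) gives $\mathcal U(f)\ge\min_Ef-\eta$. Hence $E\in\mathcal K$, and
$$\mathcal U(g)=\max_{E\in\mathcal K}\min_Eg.$$

Finally, apply Theorem 2(a) to $G+s|p|$ and a countable dense set of data. Since $U^\pm$ are $1$-Lipschitz in $g$, the resulting exceptional sets work for all $g$. ∎

## 9. Exceptional values are necessary

This example is in the spirit of the nonconvergent Gibbs measures of van Enter and Ruszel [ER]. Put $\psi(y)=y(2+\sin\log y)$, an increasing bi-Lipschitz function for $y>0$. Choose a smooth $\Phi\ge0$ on the circle, vanishing only at $0$ and $1/2$, with
$$\Phi=e^{-1/|x|}\ \text{ near }0,\qquad \Phi=e^{-1/\psi(|x-1/2|)}\ \text{ near }1/2.$$
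Consider $\partial_tu=hu_{xx}-\Phi'u_x$ with $g(0)\ne g(1/2)$. Its invariant probability measure is $\pi_h\propto e^{-\Phi/h}dx$.

Put $\ell=\log(1/h)$. Before normalization, the masses near the two minima are $(2+o(1))/\ell$ and $(2+o(1))\psi^{-1}(1/\ell)$. The remaining mass is negligible. The ratio of the two masses is
$$2+\sin\log\psi^{-1}(1/\ell)+o(1),$$
so $\int g\,d\pi_h$ has no limit.

Comparison with Lebesgue measure bounds the spectral gap below by $4\pi^2he^{-\max\Phi/h}$. For $\lambda>\max\Phi$ it follows that $u^h(e^{\lambda/h},\cdot)-\int g\,d\pi_h\to0$ in $L^2(dx)$. Thus, for every such $\lambda$, the solution converges on no set of positive measure. The value $s=0$ is exceptional for this equation.
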